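\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}

\numberwithin{equation}{section}

\title{Dense big cells and group-like elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bichon and Riche that a Hopf algebra $H$
with a dense big cell has the Borel--Weil property. The big cell embeds $H$ in a
tensor product of two pointed Hopf algebras, and we show that the simple
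$H$-comodules are indexed by the group-like elements of this tensor product that
lie in $H$. The classification follows from one elementary lemma, applied twice.
It holds over any field and uses only the coalgebra structures.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B$ and $B'$ be opposite Borel subgroups of a connected reductive group $G$
over an algebraically closed field. Since $BB'$ is dense, a regular function $f$
on $G$ is determined by the function $(b,b')\mapsto f(bb')$ on the solvable group
$B\times B'$. By the Lie--Kolchin theorem, a nonzero space of regular functions
that is stable under left translation by $B$ and right translation by $B'$
contains an eigenfunction. After normalization, this eigenfunction satisfies
\[
f(bb')=\lambda(b)\lambda(b')
\]
for a character $\lambda$ of the torus $B\cap B'$, extended to $B$ and to $B'$.

The purpose of this note is to show that this remark, stated for coalgebras,
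suffices to prove the main theorem of Bichon and Riche \cite[Theorem 2.6]{br}:
if a Hopf algebra has a dense big cell, then its simple comodules are classified
by the Borel--Weil construction. We apply the remark to the subcomodules of an
induced comodule, which produces pairwise non-isomorphic simple comodules
$L(\lambda)$. We then apply it to the coefficient space of a simple comodule,
which shows that there are no others.

The proof in \cite{br} is the only one we know of at this level of generality.
It builds on the work of Parshall and Wang \cite{pw} on quantum linear groups,
which follows the classical theory \cite[II.2]{jan}. It treats separately the
highest weight of a simple comodule, the socle of an induced comodule, the
embedding of a simple comodule in an induced one, and the product of two dominant
weights. Here the first three points come from a single statement
(Proposition~\ref{key}), and the fourth from the fact that the image of an algebra
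map is a subalgebra. We need neither triangular forms of multiplicative matrices,
nor Frobenius reciprocity, nor the linear independence of the coefficients of a
simple comodule. In particular the field may be arbitrary.

We owe our starting point to \cite{br}. The elements called $e_\lambda$ below
occur in the proof of \cite[Proposition 3.2]{br}, an argument taken from
\cite[Theorem 8.3.1]{pw}, and they are used in \cite[Proposition 3.6]{br} to
characterize the dominant weights once the theorem is proved. Our contribution is
to begin with these elements and to derive the whole classification from one
property they have. The use of Borel eigenfunctions in the presence of a dense
orbit is familiar from the theory of spherical varieties, see \cite{vk}.

Related classifications are known in other settings. Shibata \cite{sh} uses the
density of the big cell for quasireductive supergroups. On the side of modules,
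Radford and Schneider \cite{rs} treat algebras that factor as a tensor product of
two subalgebras. Masuoka and Nakazawa \cite[Section 2]{mn} give a short argument,
by induced modules and Nakayama's lemma, for finite-dimensional algebras with a
triangular decomposition; they too let the two Borel subalgebras act on opposite
sides. The last two works assume an exact tensor factorization, which is not among
the axioms of a dense big cell.

Section 1 fixes the notation and contains the lemma. The definitions and the
theorem are stated in Section 2. Section 3 gives the proof, followed by a
comparison with that of \cite{br}, and Section 4 identifies the elements
$e_\lambda$ in two examples.

\section{Preliminaries}

Throughout, $k$ is an arbitrary field and $\otimes=\otimes_k$. We write
$\Delta(x)=x_{(1)}\otimes x_{(2)}$ for the comultiplication of a coalgebra and
$\varepsilon$ for its counit. Comodules are right comodules unless we say
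otherwise. The only general theorem on coalgebras that we need is that a comodule
is the union of its finite-dimensional subcomodules \cite[Theorem 5.1.1]{mo}.
Thus simple comodules are finite-dimensional, and every nonzero comodule contains
one.

\subsection{Coefficients of a comodule}\label{ss:coef}
Let $H$ be a coalgebra, regarded as a comodule over itself, and let $\Irr(H)$ be
the set of isomorphism classes of simple $H$-comodules. Let $V$ be a simple
$H$-comodule with basis $v_1,\dots,v_n$ and coaction
$v_j\mapsto\sum_i v_i\otimes x_{ij}$. The comodule axioms read
\[
\Delta(x_{ij})=\sum_l x_{il}\otimes x_{lj},\qquad \varepsilon(x_{ij})=\delta_{ij}.
\]
So the span $H(V)$ of the $x_{ij}$ is a nonzero subcoalgebra of $H$. It is the sum
of the images of the $n$ colinear maps $V\to H$, $v_j\mapsto x_{ij}$, and hence
every simple subcomodule of $H(V)$ is isomorphic to $V$.

\subsection{Pointed coalgebras}
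For a coalgebra $B$, let $\Gr(B)$ be the set of group-like elements, that is, of
those $g\in B$ with $\Delta(g)=g\otimes g$ and $\varepsilon(g)=1$. Let $k_g$ be the
one-dimensional comodule with coaction $v\mapsto v\otimes g$. Each one-dimensional
comodule is isomorphic to $k_g$ for exactly one $g\in\Gr(B)$. One calls $B$
\textbf{pointed} if every simple $B$-comodule has dimension one. By linear duality,
the same is then true of the simple left comodules.

If a vector space is both a left $B$-comodule and a right $B'$-comodule, we call a
subspace \textbf{stable} if it is a subcomodule for both structures. This applies
to $B\otimes B'$, with the left coaction $\Delta\otimes\id$ and the right coaction
$\id\otimes\Delta$. The following lemma is a two-sided form of the well-known fact
that a nonzero right coideal of a pointed coalgebra contains a group-like element.

\begin{lemma}\label{grouplike}
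Let $B$ and $B'$ be pointed coalgebras. Every nonzero stable subspace $X$ of
$B\otimes B'$ contains an element $g\otimes h$ with $g\in\Gr(B)$ and $h\in\Gr(B')$.
\end{lemma}

\begin{proof}
As $B$ is pointed, there are $g\in\Gr(B)$ and a nonzero $x\in X$ with
$(\Delta\otimes\id)(x)=g\otimes x$. Applying $\id\otimes\varepsilon\otimes\id$ gives
$x\in g\otimes B'$. Hence the preimage $Y$ of $X$ under the $B'$-colinear map
$y\mapsto g\otimes y$ is a nonzero subcomodule of $B'$. As $B'$ is pointed, there
are $h\in\Gr(B')$ and a nonzero $y\in Y$ with $\Delta(y)=y\otimes h$. Applying
$\varepsilon\otimes\id$ gives $y=\varepsilon(y)h$, so $h\in Y$.
\end{proof}

\subsection{Restriction and induction}
A coalgebra map $\pi:H\to B$ turns every $H$-comodule into a $B$-comodule, and every
$H$-subcomodule into a $B$-subcomodule. The comodule induced from $g\in\Gr(B)$ is
\[
\Ind_B^H(g)=\{x\in H \mid \pi(x_{(1)})\otimes x_{(2)}=g\otimes x\}.
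\]
It is an $H$-subcomodule of $H$, being the equalizer of two $H$-colinear maps
$H\to B\otimes H$.

\section{Borel--Weil data and dense big cells}

We recall the two notions introduced in \cite[Section 2]{br}.

\begin{definition}
A surjective Hopf algebra map $\pi:H\to B$ defines a \textbf{Borel--Weil datum}
$(H,B)$, with \textbf{weight group} $\Lambda=\Gr(B)$, if the following hold.
\begin{enumerate}
\item $B$ is pointed.
\item For each $\lambda$ in the set
$\Lambda_+=\{\lambda\in\Lambda\mid \Ind_B^H(\lambda)\neq\{0\}\}$ of
\textbf{dominant} weights, $\Ind_B^H(\lambda)$ has exactly one simple subcomodule
$L(\lambda)$.
\item $\Lambda_+$ is a submonoid of $\Lambda$, and $\lambda\mapsto[L(\lambda)]$ is a
bijection from $\Lambda_+$ to $\Irr(H)$.
\end{enumerate}
If such a map exists, $H$ has the \textbf{Borel--Weil property}.
\end{definition}

\begin{definition}\label{cell}
A \textbf{dense big cell} $(B,B',\Lambda)$ for a Hopf algebra $H$ is given by pointed
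Hopf algebras $B$ and $B'$, a group $\Lambda$, and surjective Hopf algebra maps
\[
H\xrightarrow{\ \pi\ }B\xrightarrow{\ \psi\ }k\Lambda,
\qquad
H\xrightarrow{\ \pi'\ }B'\xrightarrow{\ \psi'\ }k\Lambda,
\]
subject to two conditions.
\begin{enumerate}
\item $\psi\pi=\psi'\pi'$, and $\psi$, $\psi'$ restrict to isomorphisms
$\Gr(B)\simeq\Lambda$, $\Gr(B')\simeq\Lambda$.
\item The algebra map $\theta:H\to B\otimes B'$,
$x\mapsto\pi(x_{(1)})\otimes\pi'(x_{(2)})$, is injective.
\end{enumerate}
\end{definition}

We identify $\Gr(B)$ and $\Gr(B')$ with $\Lambda$ by means of $\psi$ and $\psi'$.
The first assertion below is \cite[Theorem 2.6]{br}. The second contains
\cite[Propositions 3.2 and 3.6]{br}, and will be obtained along the way.

\begin{theorem}\label{main}
If $(B,B',\Lambda)$ is a dense big cell for a Hopf algebra $H$, then $(H,B)$ is a
Borel--Weil datum with weight group $\Lambda$, so that $H$ has the Borel--Weil
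property.

Moreover, a weight $\lambda$ is dominant if and only if
$\lambda\otimes\lambda=\theta(e_\lambda)$ for some $e_\lambda\in H$. In that case
$e_\lambda$ generates $L(\lambda)$, and $ke_\lambda\simeq k_\lambda$ is the only
simple $B'$-subcomodule of $\Ind_B^H(\lambda)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We make $H$ a left $B$-comodule and a right $B'$-comodule by
\[
\ell(x)=\pi(x_{(1)})\otimes x_{(2)},\qquad r(x)=x_{(1)}\otimes\pi'(x_{(2)}).
\]
By coassociativity, the embedding $\theta$ is colinear on both sides:
\[
(\Delta\otimes\id)\circ\theta=(\id\otimes\theta)\circ\ell,\qquad
(\id\otimes\Delta)\circ\theta=(\theta\otimes\id)\circ r.
\]
Put $P=\{\lambda\in\Lambda\mid\lambda\otimes\lambda\in\theta(H)\}$. This is a
submonoid of $\Lambda$, because $\theta(H)$ is a subalgebra of $B\otimes B'$. For
$\lambda\in P$, let $e_\lambda=\theta^{-1}(\lambda\otimes\lambda)$, a nonzero
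element of $H$. Computing its coactions in $B\otimes B'$, we find
\begin{equation}\label{eigen}
\ell(e_\lambda)=\lambda\otimes e_\lambda,\qquad r(e_\lambda)=e_\lambda\otimes\lambda.
\end{equation}

\begin{proposition}\label{key}
Every nonzero stable subspace $X$ of $H$ contains $e_\lambda$ for some $\lambda\in P$.
\end{proposition}

\begin{proof}
Lemma \ref{grouplike}, applied to $\theta(X)$, gives $x\in X$ and
$\lambda,\mu\in\Lambda$ with $\theta(x)=\lambda\otimes\mu$. Applying the counit to
either factor yields $\pi(x)=\lambda$ and $\pi'(x)=\mu$. Since $\psi\pi=\psi'\pi'$,
we have $\lambda=\mu$.
\end{proof}

It remains to apply the proposition to two kinds of subspaces.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda\in\Lambda_+$, and let $X$ be any nonzero $B'$-subcomodule of
$\Ind_B^H(\lambda)$. We have $\ell(x)=\lambda\otimes x$ for all $x\in X$, so $X$ is
stable. It therefore contains some $e_\mu$, and \eqref{eigen} forces $\mu=\lambda$.
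Thus $\lambda\in P$, and
\begin{equation}\label{everywhere}
e_\lambda \text{ lies in every nonzero $B'$-subcomodule of } \Ind_B^H(\lambda).
\end{equation}
Conversely, if $\lambda\in P$, then $e_\lambda\in\Ind_B^H(\lambda)$ by \eqref{eigen}.
Hence $\Lambda_+$ is the monoid $P$.

By \eqref{everywhere}, the $H$-subcomodule $L(\lambda)$ generated by $e_\lambda$ is
the smallest nonzero $H$-subcomodule of $\Ind_B^H(\lambda)$, and so it is the only
simple one. Likewise $ke_\lambda\simeq k_\lambda$ is the only simple
$B'$-subcomodule of $\Ind_B^H(\lambda)$, and hence of $L(\lambda)$. The isomorphism
class of $L(\lambda)$ therefore determines $\lambda$.

Finally, let $V$ be a simple $H$-comodule. The nonzero subspace $H(V)$ is stable,
being a subcoalgebra. So it contains some $e_\lambda$, and with it $L(\lambda)$. By
\S\ref{ss:coef}, $L(\lambda)\simeq V$.
\end{proof}

\begin{rem}
The theorem shows that a simple $H$-comodule has a unique $B'$-stable line, and
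embeds in the comodule induced from the weight of that line. These are
Propositions 3.1 and 3.4 of \cite{br}. The former is the longest step there. It
rests on a linear relation between two columns of a multiplicative matrix over $B$
\cite[Lemmas 1.2 and 1.3]{br}, which is carried through $B\otimes k\Lambda$ and
$B\otimes B'$ back to $H$, where it contradicts the linear independence of the
coefficients.

One could already omit that step in \cite{br}, by using Proposition 3.2 and the
proof of Proposition 3.4 of that paper. What would remain is the classical proof,
which has three distinct arguments:
\begin{enumerate}
\item a computation of $\theta$ on the $B'$-stable lines of $\Ind_B^H(\lambda)$,
showing that the counit does not vanish on them and that there is only one;
\item the construction of a map $V\to\Ind_B^H(\lambda)$ from a one-dimensional
$B$-quotient of $V$;
\item the verification that
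$\Ind_B^H(\lambda)\,\Ind_B^H(\mu)\subset\Ind_B^H(\lambda\mu)$, and that this product
is nonzero for dominant $\lambda$ and $\mu$, although $H$ may have zero divisors.
\end{enumerate}
In the proof above, Proposition \ref{key} replaces both (1) and (2), and (3) is not
needed.
\end{rem}

\begin{rem}
We have not used the antipodes or the surjectivity of $\pi$ and $\pi'$, and the
products served only to see that $P$ is a monoid. So, without any surjectivity
assumption, the same proof classifies the simple comodules when the Hopf algebras in
Definition \ref{cell} are replaced by bialgebras and $\Lambda$ by a monoid. Apart
from the assertion that $\Lambda_+$ is a monoid, it even applies to coalgebras, with
$\Lambda$ a set.
\end{rem}

\section{Examples}

Since $\theta$ is an injective algebra map, we have $e_\lambda e_\mu=e_{\lambda\mu}$.
To obtain a generator of each simple comodule, it is thus enough to find $e_\lambda$
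for $\lambda$ in a generating set of $\Lambda_+$. We illustrate this on two dense big
cells whose existence and dominant weights are established in \cite{br}, keeping the
notation of that paper.

\begin{example}
For $\mathcal O(\mathrm{SL}_q(2))$, with its usual generators $a,b,c,d$, the
quotients by $b=0$ and by $c=0$ form a dense big cell with $\Lambda=\mathbb Z$ and
$\Lambda_+=\mathbb N$ \cite[Proposition 4.1]{br}. From
$\Delta(a)=a\otimes a+b\otimes c$ we get $\theta(a)=a\otimes a$. Hence $e_n=a^n$, and
$L(n)$ is the subcomodule generated by $a^n$.
\end{example}

\begin{example}
The universal cosovereign Hopf algebra $H(q)$ is generated by the entries of two
multiplicative $2\times2$ matrices $u$ and $v$. Its quotients by $u_{12}=v_{21}=0$
and by $u_{21}=v_{12}=0$ form a dense big cell, and $\Lambda_+$ is the free monoid on
the images $\alpha$ of $u_{11}$ and $\beta$ of $v_{22}$ \cite[Theorem 7.1]{br}. The
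same computation gives $e_\alpha=u_{11}$ and $e_\beta=v_{22}$. The simple comodule
attached to a word in $\alpha$ and $\beta$ is therefore generated by the same word in
$u_{11}$ and $v_{22}$.
\end{example}

\end{document}
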